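\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\hh}{\mathbf h}
\newcommand{\kk}{\mathbf k}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\inv}{inv}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[All Recursion Relations for Laguerre Functions]
{The Classification of Differential Recursion Relations for Laguerre
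Functions on Symmetric Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell^\nu_{\mm}$ be the Laguerre functions on a symmetric cone of
rank $r$ or, more generally, the Laguerre functions in $r$ variables
with any positive Jack parameter. Aristidou, Davidson and \'Olafsson
found three second order differential recursion relations for these
functions on a cone. We determine all differential recursion
relations. For every integer $N$ and every bounded convex set of index
shifts that is invariant under signed permutations, we construct an
explicit basis of the relations of order at most $N$ with shifts in
that set, and we count them by a closed formula. All relations are
generated by the three known ones and one more relation of second
order. On a cone they all come from the enveloping algebra of the
conformal Lie algebra. We also show that the least order of a ladder
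operator changing one entry of $\mm$ by one is $2r-1$, and that the
sharp bound for an arbitrary shift is $r^2$.
\end{abstract}
\maketitle

\section*{Introduction}
\noindent
A family of special functions usually comes with identities in which a
differential operator in the argument acts as a difference operator in
the index. Representation theory is an efficient source of such
identities, but it does not say when the list is complete. In this
article we give the complete list for the Laguerre functions on
symmetric cones.

Laguerre polynomials of a matrix argument were studied by C. S. Herz
\cite{he} in 1955. J. Faraut and A. Kor\'anyi \cite{fk} defined the
Laguerre functions $\ell_\mm=\ell^\nu_\mm$ on every irreducible
symmetric cone $\Omega$. Here $\mm$ is a partition with at most $r$
parts, $r$ being the rank of $\Omega$. As functions of the eigenvalues
$x_1,\dots,x_r$, the $\ell_\mm$ depend on the cone only through $r$
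and $\theta=d/2$, where $d$ is the degree of the Jordan algebra. The
definition by Jack polynomials, due to M. Lassalle \cite{la91} and
I. G. Macdonald \cite{ma} and developed by T. H. Baker and
P. J. Forrester \cite{bf97}, allows any $\theta>0$.

M. Davidson, G. \'Olafsson and G. Zhang \cite{doz} obtained a first
order recursion relation from a highest weight representation
$\lambda_\nu$ of the conformal Lie algebra $\mathfrak g$ on functions
on $\Omega$. M. Aristidou, Davidson and \'Olafsson
\cite[Theorem 5.2]{ado} then proved the three relations
\begin{equation}\label{eq-ado}
\begin{aligned}
(-\tr x+B_\nu)\ell_\mm&=-(r\nu+2\abs\mm)\ell_\mm,\\
(\tr x+r\nu+2E+B_\nu)\ell_\mm
  &=-2\textstyle\sum_j c^-_\mm(j)\,\ell_{\mm-\gamma_j},\\
(\tr x-r\nu-2E+B_\nu)\ell_\mm
  &=-2\textstyle\sum_j c^+_\mm(j)\,\ell_{\mm+\gamma_j}.
\end{aligned}
\end{equation}
Here $E$ is the Euler operator, $B_\nu$ is the trace of the Bessel
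operator, $\gamma_j$ is the $j$th unit vector, and $c^\pm_\mm(j)$ are
the constants in \eqref{eq-coef} and \eqref{eq-Bpsi} below.

Further relations are known from work on the Calogero model.
J. F. van Diejen \cite{vd} found $r$ commuting differential operators
that are diagonal on the Laguerre polynomials, and Pieri formulas for
multiplication by the elementary symmetric functions. S. Kakei
\cite{ka} and Baker and Forrester \cite{bf98} used Dunkl operators to
carry identities from Jack polynomials to Laguerre polynomials. For
Jack polynomials, commutators with the Sekiguchi operator give the
step operators of M. Nazarov and E. Sklyanin \cite{ns} and the twisted
Pieri formulas of G. Shibukawa \cite{sh1,sh2}. The largest supply of
relations comes from the spherical rational Cherednik algebra of type
$B_r$. It is realized by differential operators \cite{beg} and, by
work of R. Kodera and H. Nakajima \cite{kn} and of A. Braverman,
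P. Etingof and M. Finkelberg \cite{bef}, by difference operators.

These works construct relations. We ask which relations exist when
both the order and the shifts are prescribed. For a finite set
$S\subset\Z^r$ let $\cR(S,N)$ be the space of all differential
operators $D$ in $x_1,\dots,x_r$, of order at most $N$ and with
arbitrary coefficients, such that
\begin{equation}\label{eq-rec}
D\ell_\mm=\sum_{\hh\in S}c_\hh(\mm)\,\ell_{\mm+\hh}
\qquad\text{for all }\mm
\end{equation}
with some constants $c_\hh(\mm)$. The union $\cR$ of these spaces is
the analogue in several variables of the Fourier algebra of
W. R. Casper and M. Yakimov \cite{cy}. We determine $\cR(S,N)$ for all
$N$ and all \emph{saturated} $S$. These include the set of lattice
points of any bounded convex set that is invariant under permutations
and sign changes, so every relation is covered. To our knowledge the
spaces $\cR(S,N)$, and the optimal orders in Theorem \ref{th-ladder}
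below, have not been determined before in higher rank.

Section \ref{s1} introduces the Laguerre functions, for all $\theta>0$
and $\nu\in\C$. In Section \ref{s2} we put $x_i=y_i^2$ and recall the
Dunkl operators $\nabla_i$ and certain commuting second order
operators $\zeta_i$. In Section \ref{s3} we form the symmetrized
products
$$R_{\mu,\kk}=\big\langle y^{2\mu-\epsilon}\,\nabla^{\epsilon}\,
\zeta^{(\kk-\epsilon)/2}\big\rangle,\qquad
\epsilon=\kk\bmod 2 .$$
Here $\mu$ is a partition and $\kk\in\Z_{\ge0}^r$ is subject to two
conditions: $k_i$ is even if $\mu_i=0$, and $k_i\ge k_{i+1}$ if
$\mu_i=\mu_{i+1}$. Put
\begin{equation}\label{eq-inv}
\inv(\hh)=\#\{i: h_i<0\}+\#\{i<j: h_i<h_j\}+\#\{i<j: h_i+h_j<0\}.
\end{equation}
Our main result is the following.
\medskip

\noindent\textbf{Theorem \ref{th-main}.} \textit{If $S$ is saturated,
the operators $R_{\mu,\kk}$ with $\mu\in S$ and $\abs\kk\le N$ form a
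basis of $\cR(S,N)$. Moreover,
$$\sum_{N\ge0}\dim\cR(S,N)\,q^N=
\frac{\sum_{\hh\in S}q^{\inv(\hh)}}{(1-q)\prod_{i=1}^r(1-q^{2i})}\,.$$}
\medskip

In Section \ref{s4} we write down all relations that have the shifts
$0,\pm\gamma_j$ occurring in \eqref{eq-ado}. For $r\ge2$ they include
a fourth relation of second order, \eqref{eq-fourth}, which does not
follow from \eqref{eq-ado}. The four relations generate all others, so
every $c_\hh(\mm)$ in \eqref{eq-rec} can be computed from them. On a
cone we show that every relation is realized, with the same order, by
an invariant element of the enveloping algebra of $\mathfrak g$.

In Section \ref{s5} we let the operator depend polynomially on $\mm$
and ask for a single term on the right. In one variable these are the
classical first order ladder operators. The hypothesis on $\nu$ in the
next theorem holds for all $\nu>(r-1)\theta$.
\medskip

\noindent\textbf{Theorem \ref{th-ladder}.} \textit{Assume that
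$(\nu)_\mm\ne0$ for all $\mm$. The least order of a ladder operator
for the shift $\pm\gamma_j$ is $2r-1$. Every shift has a ladder
operator of order at most $r^2$, and some shift has none of smaller
order.}

\section{Jack Polynomials and Laguerre Functions}\label{s1}
\noindent
We fix $r\ge1$, $\theta>0$ and $\nu\in\C$, and put
$\alpha=\nu-(r-1)\theta$. Let $\Lambda$ be the set of $\mm\in\Z^r$
with $m_1\ge\dots\ge m_r\ge0$, and write $\abs\mm=\sum m_i$. To
$\mm\in\Lambda$ we attach the strictly decreasing vector $s=s(\mm)$
with entries
$$s_j=m_j+(r-j)\theta .$$
Let $\cP$ be the algebra of symmetric polynomials in $x_1,\dots,x_r$,
and $\Gamma$ the algebra of symmetric polynomials in $s_1,\dots,s_r$.
We write $p_k=\sum x_i^k$, and $e_k$ for the $k$th elementary
symmetric polynomial. With $\partial_i=\partial/\partial x_i$ put
$E=\sum x_i\partial_i$ and
\begin{align*}
B&=\sum_i(x_i\partial_i^2+\alpha\partial_i)
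 +2\theta\sum_{i<j}\frac{x_i\partial_i-x_j\partial_j}{x_i-x_j},\\
\square&=\sum_ix_i^2\partial_i^2
 +2\theta\sum_{i<j}\frac{x_i^2\partial_i-x_j^2\partial_j}{x_i-x_j}.
\end{align*}
These operators preserve $\cP$, and
\begin{equation}\label{eq-sl2}
[E,p_1]=p_1,\qquad [B,E]=B,\qquad [B,p_1]=2E+r\nu .
\end{equation}

\subsection{Jack Polynomials}
Let $\psi_\mm$, $\mm\in\Lambda$, be the Jack polynomials with
parameter $1/\theta$, normalized by $\psi_\mm(1,\dots,1)=1$. They form
a homogeneous basis of $\cP$. The binomial coefficients are defined by
$\psi_\mm(1+x)=\sum_\nn\binom\mm\nn\psi_\nn(x)$. We use the following
standard formulas, see \cite{st,la90,bf97}:
\begin{gather}
\square\psi_\mm=\sum_im_i\big(m_i-1+2(r-i)\theta\big)\,\psi_\mm,
\label{eq-box}\\
p_1\psi_\mm=\sum_jc^+_\mm(j)\,\psi_{\mm+\gamma_j},\qquad
\sum_i\partial_i\psi_\mm=\sum_j\binom{\mm}{\mm-\gamma_j}
\psi_{\mm-\gamma_j},\label{eq-pieri}
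\end{gather}
where
\begin{equation}\label{eq-coef}
c^+_\mm(j)=\prod_{k\ne j}\frac{s_j-s_k+\theta}{s_j-s_k},\qquad
\binom{\mm}{\mm-\gamma_j}=s_j\prod_{k\ne j}\frac{s_j-s_k-\theta}{s_j-s_k}.
\end{equation}
Throughout, a term whose index is not in $\Lambda$ is zero. We also
use the theorem of Okounkov and Olshanski \cite{oo} that, for fixed
$\nn$, the number $\binom\mm\nn$ is a symmetric polynomial in
$s(\mm)$.

We have $B=\frac12[\sum\partial_i,\square]+\alpha\sum\partial_i$, and
the eigenvalue in \eqref{eq-box} increases by $2s_j$ when $\mm$ is
replaced by $\mm+\gamma_j$. Hence
\begin{equation}\label{eq-Bpsi}
B\psi_\mm=\sum_jc^-_\mm(j)\,\psi_{\mm-\gamma_j},\qquad
c^-_\mm(j)=(s_j+\alpha-1)\binom{\mm}{\mm-\gamma_j}.
\end{equation}

\subsection{The Laguerre Functions}
Put $(\nu)_\mm=\prod_j(\nu-(j-1)\theta)_{m_j}$. The Laguerre functions
are
\begin{equation}\label{eq-ell}
\ell_\mm(x)=e^{-p_1}\sum_{\nn}\binom\mm\nn
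\frac{(\nu)_\mm}{(\nu)_\nn}\,\psi_\nn(-2x).
\end{equation}
Since $(\nu)_\mm/(\nu)_{\mm-\gamma_j}=s_j+\alpha-1$ and
$\psi_\mm(1+x)=\exp(\sum\partial_i)\psi_\mm(x)$, the sum equals
$(e^B\psi_\mm)(-2x)$. This gives the known formula \cite{bf97}
\begin{equation}\label{eq-C}
\ell_\mm=C\psi_\mm,\qquad C=e^{-p_1}\,e^{-B/2}\,(-2)^E .
\end{equation}
It shows that $\ell_\mm$ is defined for all $\nu\in\C$, and that the
$\ell_\mm$ form a basis of $\cP e^{-p_1}$. The next proposition is a
rearrangement of \eqref{eq-ado}. We include the short proof for
general $\theta$.

\begin{prop}\label{pr-three}
For all $\mm\in\Lambda$,
\begin{enumerate}
\item $(p_1-B)\ell_\mm=(2\abs\mm+r\nu)\ell_\mm$,
\item $(E+p_1)\ell_\mm=\abs\mm\ell_\mm
 -\sum_jc^-_\mm(j)\ell_{\mm-\gamma_j}$,
\item $(E-p_1)\ell_\mm=-(\abs\mm+r\nu)\ell_\mm
 +\sum_jc^+_\mm(j)\ell_{\mm+\gamma_j}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq-sl2}, the map $D\mapsto C^{-1}DC$ sends the three
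operators to $2E+r\nu$, $E-B$ and $p_1-E-r\nu$. Now apply
\eqref{eq-pieri} and \eqref{eq-Bpsi}.
\end{proof}

\subsection{Recursion Operators}
By a differential operator we mean a linear differential operator of
finite order on a nonempty open subset of the chamber
$x_1>\dots>x_r>0$. Its coefficients are arbitrary complex valued
functions. We call $D$ a \emph{recursion operator with shifts in $S$}
if it satisfies \eqref{eq-rec}. We write $\cR(S)$ for the space of
these operators, and $\cR$ for the union of the $\cR(S)$ over all
finite $S$.

\begin{lem}\label{le-poly}
If a differential operator $D$ preserves $\cP e^{-p_1}$, then it has
polynomial coefficients in the coordinates $e_1,\dots,e_r$. If
$D\ell_\mm=0$ for all $\mm$, then $D=0$.
\end{lem}

\begin{proof}
Write $e^{p_1}De^{-p_1}=\sum_\beta g_\beta\,(\partial/\partial e)^\beta$
and apply this operator to the monomials
$e_1^{\beta_1}\cdots e_r^{\beta_r}$. Induction on $\abs\beta$ shows
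that each $g_\beta$ is a polynomial, and that it is zero in the second
case. As $p_1=e_1$, conjugation by $e^{p_1}$ preserves polynomial
coefficients.
\end{proof}

Thus the choice of open set is immaterial, $\cR$ is an algebra, and
identities in $\cR$ can be checked on the Laguerre functions.

\section{Dunkl Operators}\label{s2}
\noindent
Put $x_i=y_i^2$ and let $W$ be the group of signed permutations of
$y_1,\dots,y_r$. Let $t_i$ be the sign change of $y_i$, let
$\tau_{ij}\in\fS_r\subset W$ be the transposition, and put
$\bar\tau_{ij}=t_it_j\tau_{ij}$. We write $\Av$ for the average over
$W$.

\subsection{Two Filtrations}
Let $\delta=\prod_iy_i\prod_{i<j}(y_i^2-y_j^2)$, and let $\cD$ be the
algebra of differential operators in $y$ with coefficients in
$\C[y,\delta^{-1}]$. The Jacobian of $y\mapsto(e_1,\dots,e_r)$ is a
constant multiple of $\delta$. So Lemma \ref{le-poly} gives
$\cR\subset\cD^W$.

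For $g$ homogeneous and $w\in W$, we give the term
$g(y)\partial_y^\beta w$ the \emph{order} $\abs\beta$ and the
\emph{degree} $\deg g+\abs\beta$. This defines two filtrations of
$\cD\rtimes W$. For both, the associated graded algebra is
$\C[y,\delta^{-1},\eta]\rtimes W$, where $\eta_i$ is the class of
$\partial/\partial y_i$. The top part of an operator is called its
\emph{principal symbol} $\sigma$ for the first filtration, and its
\emph{leading form} for the second. The order of a commutator in $\cD$
is at most the sum of the orders minus one, and its degree is at most
the sum of the degrees minus two. In both cases the corresponding part
of the commutator is the Poisson bracket
$\{F,G\}=\sum_i(F_{\eta_i}G_{y_i}-F_{y_i}G_{\eta_i})$ of the top
parts.

For $T=\sum_wT_ww\in\cD\rtimes W$ put
$\langle T\rangle=\Av(\sum_wT_w)\in\cD^W$. Then
$\langle T\rangle f=\Av(Tf)$ for every $W$-invariant function $f$. The
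map $T\mapsto\langle T\rangle$ raises neither order nor degree. If a
top part of $T$ is a function $F(y,\eta)$ with $\Av F\ne0$, then the
corresponding top part of $\langle T\rangle$ is $\Av F$.

\subsection{The Operators $\zeta_i$}
Let $\kappa=\alpha-\frac12$. The Dunkl operators of type $B_r$ are
$$\nabla_i=\frac{\partial}{\partial y_i}+\frac\kappa{y_i}(1-t_i)
+\theta\sum_{j\ne i}\Big(\frac{1}{y_i-y_j}(1-\tau_{ij})
+\frac{1}{y_i+y_j}(1-\bar\tau_{ij})\Big).$$
The following facts can be found in \cite{du,dx}. The $\nabla_i$
commute, preserve $\C[y]$, and transform under $W$ as the $y_i$ do.
They obey the Leibniz rule if one factor is $W$-invariant. Further,
\begin{equation}\label{eq-comm}
\begin{aligned}
{}[\nabla_i,y_i]&=1+2\kappa t_i
  +\theta\textstyle\sum_{j\ne i}(\tau_{ij}+\bar\tau_{ij}),\\
[\nabla_i,y_j]&=-\theta(\tau_{ij}-\bar\tau_{ij})\qquad(i\ne j).
\end{aligned}
\end{equation}
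The operator $\Delta=\sum\nabla_i^2$ satisfies
$[\Delta,y_i]=2\nabla_i$ and equals $4B$ on invariant functions.
Finally, the operators
$$\xi_i=\tfrac12\Big(y_i\nabla_i-\kappa(1-t_i)
+\theta\sum_{j>i}(\tau_{ij}+\bar\tau_{ij})\Big)$$
commute with each other and with all $t_k$. On polynomials in $x$ they
are the Cherednik operators
$x_i\partial_i+\theta\sum_{j\ne i}\frac{x_i}{x_i-x_j}(1-\tau_{ij})
+\theta\sum_{j>i}\tau_{ij}$, and
\begin{equation}\label{eq-cher}
f(\xi)\psi_\mm=f(s(\mm))\,\psi_\mm\qquad(f\in\Gamma),
\end{equation}
see \cite{ks,bf98}.

We pass to Laguerre functions as in \cite{ka,bf98}. Put
$$a_i=y_i+\tfrac12\nabla_i,\qquad b_i=y_i-\tfrac12\nabla_i,\qquad
M=\C[y]\,e^{-p_1}.$$
The commutators \eqref{eq-comm} are symmetric in $i$ and $j$. Hence
\begin{equation}\label{eq-ab}
[a_i,a_j]=[b_i,b_j]=0,\qquad [a_i,b_j]=[\nabla_i,y_j].
\end{equation}
Let $\zeta_i$ be obtained from $\xi_i$ by replacing $y_i\nabla_i$ with
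$b_ia_i$. Then
\begin{equation}\label{eq-zeta}
\zeta_i=-\tfrac18\nabla_i^2+\rho_i+\tfrac12y_i^2
\qquad\text{with }\rho_i\in\C W .
\end{equation}

\begin{lem}\label{le-zeta}
The $\zeta_i$ commute and act locally finitely on $M$. For
$f\in\Gamma$ the operator $f(\zeta)$ commutes with $W$, and
$f(\zeta)\ell_\mm=f(s(\mm))\ell_\mm$.
\end{lem}

\begin{proof}
Define $\mathcal J:\C[y]\to M$ by $\mathcal Jg=g(b)e^{-p_1}$. On
polynomials we have
$e^{p_1}b_ie^{-p_1}=2y_i-\frac12\nabla_i=e^{-\Delta/8}\,2y_i\,e^{\Delta/8}$.
Hence $\mathcal Jg=e^{-p_1}e^{-\Delta/8}(g(2y))$. So $\mathcal J$ is
bijective, and $\mathcal J\psi_\mm=(-2)^{\abs\mm}\ell_\mm$ by
\eqref{eq-C}. The map $\mathcal J$ commutes with $W$, and
$\mathcal Jy_i=b_i\mathcal J$. Since $a_i$ annihilates $e^{-p_1}$,
\eqref{eq-ab} gives $\mathcal J\nabla_i=a_i\mathcal J$. Thus
$\mathcal J\xi_i=\zeta_i\mathcal J$. The $\xi_i$ commute, preserve the
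degree of a polynomial and satisfy \eqref{eq-cher}. This proves all
assertions except the commutation with $W$.

Let $\tau=\tau_{i,i+1}$. By definition, $\tau$ commutes with $\zeta_j$
for $j\ne i,i+1$, and
$$\tau\zeta_i-\zeta_{i+1}\tau=\zeta_i\tau-\tau\zeta_{i+1}
=\tfrac\theta2(1+t_it_{i+1}).$$
The $t_k$ commute with the $\zeta_j$. It follows that $\tau$ commutes
with $\zeta_i+\zeta_{i+1}$ and $\zeta_i\zeta_{i+1}$, and so with
$f(\zeta)$.
\end{proof}

For $f\in\Gamma$ we put $\hat f=\langle f(\zeta)\rangle$, so that
\begin{equation}\label{eq-hat}
\hat f\,\ell_\mm=f(s(\mm))\,\ell_\mm .
\end{equation}
The map $f\mapsto\hat f$ is an algebra homomorphism by Lemma
\ref{le-poly}. If $f$ is homogeneous, then $\hat f$ has principal
symbol $f(-\eta_1^2/8,\dots,-\eta_r^2/8)$ and leading form $f(z)$,
where
$$z_i=\tfrac12y_i^2-\tfrac18\eta_i^2 .$$

\subsection{Shifts of the Spectrum}
For $v\in\R^r$ let $M[v]$ be the sum of the joint generalized
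eigenspaces of $\zeta_1,\dots,\zeta_r$ in $M$ whose eigenvalue lies in
$\fS_rv$. This is the joint generalized eigenspace of the operators
$f(\zeta)$, $f\in\Gamma$, with eigenvalues $f(v)$. So it is stable
under $W$ and under the $\zeta_i$, and $\ell_\mm\in M[s(\mm)]$. For
$I\subset\{1,\dots,r\}$ put $a_I=\prod_{i\in I}a_i$,
$b_I=\prod_{i\in I}b_i$ and $\gamma_I=\sum_{i\in I}\gamma_i$.

\begin{lem}\label{le-ab}
We have
$$b_IM[v]\subset\sum_{\abs{I'}=\abs I}M[v+\tfrac12\gamma_{I'}],\qquad
a_IM[v]\subset\sum_{\abs{I'}=\abs I}M[v-\tfrac12\gamma_{I'}].$$
\end{lem}

\begin{proof}
We use the cyclic intertwiner of Knop and Sahi \cite{ks}. Let
$\omega\in\fS_r$ satisfy $\omega y_{i+1}\omega^{-1}=y_i$ for $i<r$ and
$\omega y_1\omega^{-1}=y_r$. Put $\Phi=b_r\omega$,
$\Psi=\omega^{-1}a_r$ and $\zeta_{r+1}=\zeta_1+\frac12$. For $i<r$ the
terms $b_i[a_i,b_r]$ and $\theta(\tau_{ir}+\bar\tau_{ir})b_r$ cancel,
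so
$$2\zeta_ib_r=b_r\Big(b_ia_i-\kappa(1-t_i)
+\theta\sum_{i<j<r}(\tau_{ij}+\bar\tau_{ij})\Big)
=2b_r\,\omega\zeta_{i+1}\omega^{-1}.$$
Also, by \eqref{eq-comm} and \eqref{eq-ab},
$$2\zeta_rb_r=b_r\big(a_rb_r-\kappa(1+t_r)\big)
=2b_r\,\omega\zeta_{r+1}\omega^{-1}.$$
Thus $\zeta_i\Phi=\Phi\zeta_{i+1}$ for $1\le i\le r$. The relations
used here, and the $\zeta_i$, are unchanged if we reverse all
products, exchange $a_i$ with $b_i$, and invert the group elements.
Hence also $\Psi\zeta_i=\zeta_{i+1}\Psi$.

So $\Phi$ changes the eigenvalue $(v_1,\dots,v_r)$ into
$(v_2,\dots,v_r,v_1+\frac12)$, and $\Psi$ makes the inverse change.
For $k\le r$ it follows that, up to a permutation, $\Phi^k$ adds
$\frac12$ to $k$ distinct entries and $\Psi^k$ subtracts $\frac12$
from $k$ distinct entries. Finally,
$\Phi^k=b_r\cdots b_{r-k+1}\omega^k$ and
$\Psi^k=\omega^{-k}a_{r-k+1}\cdots a_r$. So $b_I\in W\Phi^kW$ and
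$a_I\in W\Psi^kW$ for $\abs I=k$, and $W$ preserves every $M[v]$.
\end{proof}

\section{The Algebra of Recursion Operators}\label{s3}
\noindent
For $\mu\in\Lambda$ let
$$Q(\mu)=\Big\{v\in\R^r:\ \sum_{i\in I}\abs{v_i}\le
\mu_1+\dots+\mu_{\abs I}\ \text{ for all }I\Big\}.$$
This is the convex hull of the orbit $W\mu$. Clearly
$Q(\mu)+Q(\mu')\subset Q(\mu+\mu')$. A finite $W$-invariant set
$S\subset\Z^r$ is \emph{saturated} if it contains $Q(\mu)\cap\Z^r$ for
every $\mu\in S\cap\Lambda$. In that case
\begin{equation}\label{eq-sat}
\hh\in S,\quad \hh'\in\Z^r,\quad \abs{h'_i}\le\abs{h_i}
\text{ for all }i\quad\Longrightarrow\quad\hh'\in S .
\end{equation}

Call $(\mu,\kk)\in\Lambda\times\Z_{\ge0}^r$ \emph{admissible} if $k_i$
is even whenever $\mu_i=0$, and $k_i\ge k_{i+1}$ whenever
$\mu_i=\mu_{i+1}$. For such a pair let $\epsilon_i\in\{0,1\}$ be the
parity of $k_i$, and define, in multi-index notation,
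$$R_{\mu,\kk}=\big\langle y^{2\mu-\epsilon}\,\nabla^\epsilon\,
\zeta^{(\kk-\epsilon)/2}\big\rangle,\qquad
F_{\mu,\kk}=\Av\big(y^{2\mu-\epsilon}\,\eta^\epsilon\,
z^{(\kk-\epsilon)/2}\big).$$

\begin{lem}\label{le-symb}
The operator $R_{\mu,\kk}$ has order $\abs\kk$ and leading form
$F_{\mu,\kk}$. The principal symbols of the $R_{\mu,\kk}$ form a basis
of $\C[y,\eta]^W$. The $F_{\mu,\kk}$ are linearly independent.
\end{lem}

\begin{proof}
A monomial $y^\beta\eta^\kk$ is fixed by all $t_i$ exactly when
$\beta\equiv\kk$ modulo $2$. This means that $\beta=2\mu-\epsilon$
with $\mu\in\Z_{\ge0}^r$, and $\epsilon_i=0$ if $\mu_i=0$. Each
$\fS_r$-orbit of such monomials contains exactly one with $(\mu,\kk)$
admissible. So the averages $\Av(y^{2\mu-\epsilon}\eta^\kk)$ form a
basis of $\C[y,\eta]^W$. By \eqref{eq-zeta}, a nonzero multiple of
this average is both the principal symbol of $R_{\mu,\kk}$ and the
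part of $F_{\mu,\kk}$ of highest degree in $\eta$. The leading forms
of $y_i,\nabla_i,\zeta_i$ are $y_i,\eta_i,z_i$. All assertions follow.
\end{proof}

\begin{prop}\label{pr-shift}
$R_{\mu,\kk}$ is a recursion operator with shifts in
$Q(\mu)\cap\Z^r$.
\end{prop}

\begin{proof}
Say that $T$ \emph{moves by} a set $Q\subset\R^r$ if
$TM[v]\subset\sum_{v'\in Q}M[v+v']$ for all $v$. If $T$ and $T'$ move
by $Q$ and $Q'$, then $TT'$ moves by $Q+Q'$. Write
$1^n=\gamma_1+\dots+\gamma_n$.

Consider first a product of $n$ factors $y_i$ or $\nabla_i$ with
\emph{distinct} indices. Substitute $y_i=\frac12(a_i+b_i)$ and
$\nabla_i=a_i-b_i$, expand, and move the $b$'s to the left. Each
commutator $[a_i,b_j]=-\theta(\tau_{ij}-\bar\tau_{ij})$ that arises
commutes with the remaining factors, because their indices differ from
$i$ and $j$. So the product is a linear combination of terms
$b_Ia_Jw$ with $w\in W$ and $\abs I+\abs J\le n$. If
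$\abs{I'}+\abs{J'}\le n$, then $\gamma_{I'}-\gamma_{J'}\in Q(1^n)$. By
Lemma \ref{le-ab} the product moves by $\frac12Q(1^n)$.

Now let $\mu\ne0$ and write $\mu=\sum_c1^{n_c}$, where
$n_1\ge n_2\ge\cdots$ are the column lengths of $\mu$. Since
$\epsilon$ is supported in $\{1,\dots,n_1\}$,
$$y^{2\mu-\epsilon}\nabla^\epsilon=
\prod_{c\ge2}(y_1\cdots y_{n_c})^2\cdot(y_1\cdots y_{n_1})\cdot
\big(y^{1^{n_1}-\epsilon}\,\nabla^\epsilon\big).$$
For each column this contains two products of the kind just
considered. So it moves by $\sum_cQ(1^{n_c})\subset Q(\mu)$. The same
conclusion is trivial for $\mu=0$. The $\zeta_i$ and $\Av$ preserve
every $M[v]$, and therefore
$$R_{\mu,\kk}\,\ell_\mm\in\sum_{v'\in Q(\mu)}M[s(\mm)+v'].$$

The left side is $W$-invariant, so it is a finite combination of
Laguerre functions. The spaces $M[v]$ belonging to different
$\fS_r$-orbits are linearly independent, and different $\nn$ give
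different orbits $\fS_rs(\nn)$. Hence, if $\ell_\nn$ occurs, some
rearrangement $v$ of $s(\nn)$ satisfies $v-s\in Q(\mu)$, where
$s=s(\mm)$.

It remains to sort $v$. Suppose $v_i<v_{i+1}$. Since $s_i>s_{i+1}$,
the numbers $v_{i+1}-s_i$ and $v_i-s_{i+1}$ lie between $v_i-s_i$ and
$v_{i+1}-s_{i+1}$, and the two pairs have the same sum. So exchanging
$v_i$ and $v_{i+1}$ replaces $v-s$ by a convex combination of $v-s$
and $\tau_{i,i+1}(v-s)$, which is again in $Q(\mu)$. After finitely
many exchanges we reach $v=s(\nn)$. Thus
$\nn-\mm=s(\nn)-s(\mm)\in Q(\mu)$.
\end{proof}

We next prove two necessary conditions. The first is an instance of
the ad-nilpotency argument from the bispectral problem \cite{dg}; for
Calogero--Moser operators compare \cite{beg,bc}.

\begin{prop}\label{pr-span}
The principal symbol of a recursion operator lies in $\C[y,\eta]^W$.
Every recursion operator of order at most $N$ is a linear combination
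of the $R_{\mu,\kk}$ with $\abs\kk\le N$.
\end{prop}

\begin{proof}
Let $D\in\cR(S)$ have order $N$, and choose $n$ such that
$\abs{\sum h_i}\le n$ for all $\hh\in S$. By Proposition
\ref{pr-three}(1),
$$\prod_{j=-n}^n\big(\ad(B-p_1)-2j\big)\,D=0 .$$
The principal symbol of $B-p_1$ is $\frac14\sum\eta_i^2$. So the part
of order $N+2n+1$ of this identity gives
$(\eta\cdot\partial_y)^{2n+1}\sigma(D)=0$.

Suppose that $\sigma(D)$ has a pole of exact order $k\ge1$ along
$g(y)=0$, where $g$ is a linear factor of $\delta$. Since
$(\eta\cdot\partial_y)g(y)^{-k}=-k\,g(\eta)g(y)^{-k-1}$, the function
$(\eta\cdot\partial_y)\sigma(D)$ has a pole of exact order $k+1$.
Repeating this contradicts the last identity. So $\sigma(D)$ is a
polynomial, and it is $W$-invariant because $D$ is.

By Lemma \ref{le-symb} and Proposition \ref{pr-shift}, we can subtract
from $D$ a combination of the $R_{\mu,\kk}$ with $\abs\kk=N$ and
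obtain a recursion operator of lower order. Induction completes the
proof.
\end{proof}

The second condition reads the shifts from the leading form. Put
$\mathsf a_i=y_i+\frac12\eta_i$ and $\mathsf b_i=y_i-\frac12\eta_i$.
Then $z_i=\frac12\mathsf a_i\mathsf b_i$ and
$\{\mathsf a_i,\mathsf b_i\}=1$. Give the monomial
$\mathsf b^\beta\mathsf a^{\beta'}$ the \emph{weight}
$\frac12(\beta-\beta')$. If $F$ has weight $\hh$, then
$\{z_i,F\}=h_iF$.

\begin{prop}\label{pr-weight}
Let $S$ be saturated and $0\ne D\in\cR(S)$. Then the leading form of
$D$ is a linear combination of the $F_{\mu,\kk}$ with $\mu\in S$.
\end{prop}

\begin{proof}
The leading form $F$ of $D$ is a $W$-invariant polynomial, by
Proposition \ref{pr-span} and Lemma \ref{le-symb}. Write
$F=\sum F_{\hh'}$, where $F_{\hh'}$ has weight $\hh'$. We first show
that only weights in $S$ occur.

Let $f=\frac12\sum s_i^2$, so that
$f(s+\hh)-f(s)=\hh\cdot s+\frac12\hh\cdot\hh$. With $n=\#S$ write
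$$\prod_{\hh\in S}\big(u-\hh\cdot s-\tfrac12\hh\cdot\hh\big)
=\sum_{j=0}^nu^{n-j}f_j(s).$$
Here $\deg f_j\le j$, and $f_j\in\Gamma$ because $S$ is
$\fS_r$-invariant. Applying $\ad\hat f$ to $D$ multiplies the
coefficient $c_\hh(\mm)$ in \eqref{eq-rec} by $f(s+\hh)-f(s)$.
Therefore
$$\sum_{j=0}^n\big((\ad\hat f)^{n-j}D\big)\,\hat f_j=0 .$$
Every term has degree at most $\deg D+2n$, and
$\{f(z),F_{\hh'}\}=(\hh'\cdot z)F_{\hh'}$. So the part of degree
$\deg D+2n$ of this identity is
$$\sum_{\hh'}F_{\hh'}\prod_{\hh\in S}\big((\hh'-\hh)\cdot z\big)=0 .$$
The $z_i$ have weight zero, so each summand vanishes. They are also
algebraically independent, so $F_{\hh'}=0$ unless $\hh'\in S$.

A monomial of weight $\hh\in S$ is a monomial in $z$ times
$\prod_i(y_i\pm\frac12\eta_i)^{2\abs{h_i}}$. Expand this product and
substitute $\eta_i^2=4y_i^2-8z_i$. The result is a linear combination
of terms $y^{2\hh'-\epsilon}\eta^\epsilon z^\beta$ with
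$\epsilon_i\in\{0,1\}$ and $\epsilon_i\le h'_i\le\abs{h_i}$. By
\eqref{eq-sat} we have $\hh'\in S$. After a permutation of the
indices, the average of such a term is therefore an $F_{\mu,\kk}$ with
$\mu\in S$. As $F=\Av F$, the proposition follows.
\end{proof}

\begin{thm}\label{th-main}
Let $\theta>0$ and $\nu\in\C$, and let $S$ be saturated. For every
$N\ge0$, the operators $R_{\mu,\kk}$ with $(\mu,\kk)$ admissible,
$\mu\in S$ and $\abs\kk\le N$ form a basis of $\cR(S,N)$. Moreover,
\begin{equation}\label{eq-count}
\sum_{N\ge0}\dim\cR(S,N)\,q^N=
\frac{\sum_{\hh\in S}q^{\inv(\hh)}}{(1-q)\prod_{i=1}^r(1-q^{2i})}\,.
\end{equation}
\end{thm}

\begin{proof}
These operators are linearly independent and lie in $\cR(S,N)$, by
Lemma \ref{le-symb} and Proposition \ref{pr-shift}. Let
$D\in\cR(S,N)$. By Proposition \ref{pr-span}, $D$ is a combination of
the $R_{\mu,\kk}$ with $\abs\kk\le N$. Remove the terms with
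$\mu\in S$. The remainder $D'$ still lies in $\cR(S)$. Suppose
$D'\ne0$. Since the $F_{\mu,\kk}$ are linearly independent, the
leading form of $D'$ is a nontrivial combination of $F_{\mu,\kk}$ with
$\mu\notin S$. By Proposition \ref{pr-weight} it is also a combination
of those with $\mu\in S$, which is impossible. So $D'=0$.

To count, fix $\mu\in\Lambda$ and let $n_j$ be the number of entries
of $\mu$ equal to $j$. Summing over the $\kk$ with $(\mu,\kk)$
admissible gives
$$\sum_\kk q^{\abs\kk}=\prod_{i=1}^{n_0}\frac1{1-q^{2i}}\
\prod_{j\ge1}\prod_{i=1}^{n_j}\frac1{1-q^i}.$$
The exponents on the right are the degrees of the stabilizer $W_\mu$,
a parabolic subgroup of $W$. The degrees of $W$ are $2,4,\dots,2r$.
The length generating function of a reflection group with degrees
$d_i$ is $\prod(1-q^{d_i})/(1-q)$, and that of $W$ is the product of
those of $W_\mu$ and of the set of shortest coset representatives
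\cite[\S\S1.11, 3.15]{hu}. Hence
$\prod_{i=1}^r(1-q^{2i})\sum_\kk q^{\abs\kk}$ is the length generating
function of these representatives. The shortest $w$ with $w\mu=\hh$
has length equal to the number of positive roots that are negative on
$\hh$. This is the number $\inv(\hh)$ of \eqref{eq-inv}. Summing over
$\mu\in S\cap\Lambda$ and dividing by $1-q$ gives \eqref{eq-count}.
\end{proof}

\begin{rem}
The proof of Proposition \ref{pr-shift} shows that
$\langle T\rangle\in\cR$ for every $T$ in the algebra generated by
$y_i$, $\nabla_i$ and $W$. So $\cR$ is exactly the spherical rational
Cherednik algebra of type $B_r$, with no exceptional values of $\nu$
or of $\theta>0$. If $S$ is not saturated, then $\cR(S,N)$ is a
subspace of the space just described for any saturated set containing
$S$. We make no claim about its dimension.
\end{rem}

\section{Differential Recursion Relations}\label{s4}
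\noindent
We now apply Theorem \ref{th-main} to the saturated set
$S_1=\{0,\pm\gamma_1,\dots,\pm\gamma_r\}$. Since
$\inv(\gamma_j)=j-1$ and $\inv(-\gamma_j)=2r-j$, the numerator in
\eqref{eq-count} is
\begin{equation}\label{eq-S1}
1+(1+q+\dots+q^{2r-1}).
\end{equation}

\subsection{The Relations with Shifts in $S_1$}
Put $A_k=\hat e_k$, with $A_0=1$, and
$$A(u)=\sum_{k=0}^r(-1)^ku^{r-k}A_k,\qquad
A^\pm(u)=[E\mp p_1,A(u)].$$
Thus $A(u)$ is the Laguerre form of the Sekiguchi operator. For
$1\le k\le r$ put
$$Y_{2k-2}=[A_k,E]-kA_k,\qquad Y_{2k-1}=[A_k,p_1].$$
Then
\begin{equation}\label{eq-AY}
A^\pm(u)=\sum_{k=1}^r(-1)^ku^{r-k}
\big(\pm Y_{2k-1}-Y_{2k-2}-kA_k\big).
\end{equation}
Formulas (1)--(3) below are Laguerre counterparts of formulas in
\cite{ns,sh1,sh2,kn}. Their coefficients of $u^{r-1}$ are the
relations \eqref{eq-ado}. The point of the theorem is its last
assertion.

\begin{thm}\label{th-near}
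For all $\mm\in\Lambda$ and $u\in\C$,
\begin{enumerate}
\item $A(u)\ell_\mm=\prod_k(u-s_k)\,\ell_\mm$,
\item $A^-(u)\ell_\mm=\sum_jc^-_\mm(j)\prod_{k\ne j}(u-s_k)\,
 \ell_{\mm-\gamma_j}$,
\item $A^+(u)\ell_\mm=\sum_jc^+_\mm(j)\prod_{k\ne j}(u-s_k)\,
 \ell_{\mm+\gamma_j}$.
\end{enumerate}
The operator $Y_j$ has order $j$, and every element of $\cR(S_1)$ is
uniquely of the form $\hat f+\sum_{j=0}^{2r-1}Y_j\hat f_j$ with
$f,f_j\in\Gamma$.
\end{thm}

\begin{proof}
Formula (1) is \eqref{eq-hat}. Replacing $s$ by $s\pm\gamma_j$ changes
$\prod_k(u-s_k)$ by $\mp\prod_{k\ne j}(u-s_k)$. So (2) and (3) follow
from Proposition \ref{pr-three}. By \eqref{eq-AY}, the $Y_j$ lie in
$\cR(S_1)$.

Let $e_{k-1}^{(i)}$ be the elementary symmetric polynomial of degree
$k-1$ in the $\eta_j^2$, $j\ne i$. Taking a Poisson bracket, we find
\begin{equation}\label{eq-odd}
\sigma(Y_{2k-1})=\mathrm{const}\cdot\sum_iy_i\eta_i\,e^{(i)}_{k-1},
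\end{equation}
with a nonzero constant. Next expand $A_k=\langle e_k(\zeta)\rangle$
by \eqref{eq-zeta}. A term $T$ with $n_1$ factors $\rho_i$ and $n_2$
factors $\frac12y_i^2$ has order at most $2(k-n_1-n_2)$. By
homogeneity it satisfies $[T,E]-kT=-(n_1+2n_2)T$. Hence $Y_{2k-2}$ has
order $2k-2$, and
$$\sigma(Y_{2k-2})=\mathrm{const}\cdot\sum_iy_i^2\,e^{(i)}_{k-1}
+(\text{a polynomial in }\eta),$$
again with a nonzero constant.

The determinant of the matrix $(e^{(i)}_{k-1})$ is
$\pm\prod_{i<j}(\eta_i^2-\eta_j^2)\ne0$. So $1$ and the $\sigma(Y_j)$
are linearly independent over $\C[\eta]$. Let $f$ run through a
homogeneous basis of $\Gamma$. Then the operators $\hat f$ and
$Y_j\hat f$ have linearly independent principal symbols, and their
orders are $2\deg f$ and $j+2\deg f$. By \eqref{eq-count} and
\eqref{eq-S1}, the number of them of order at most $N$ is
$\dim\cR(S_1,N)$. So they form a basis.
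\end{proof}

\subsection{The Fourth Relation}
For $r\ge2$, formula \eqref{eq-count} gives $\dim\cR(S_1,2)=6$.
Proposition \ref{pr-three} accounts for the five operators $1$, $p_1$,
$E$, $B$ and $p_1(p_1-B)$. The sixth is $\square-p_2$.

\begin{thm}\label{th-four}
For all $\mm\in\Lambda$,
\begin{equation}\label{eq-fourth}
\begin{split}
(\square-p_2)\ell_\mm={}&\sum_js_j\,c^+_\mm(j)\,\ell_{\mm+\gamma_j}
+\sum_j(s_j+\alpha)\,c^-_\mm(j)\,\ell_{\mm-\gamma_j}\\
&-\Big(r(r-1)\theta\nu+2\sum_im_i\big(m_i+\alpha+2(r-i)\theta\big)\Big)
\ell_\mm .
\end{split}
\end{equation}
The algebra $\cR$ is generated by $p_1$, $E$, $B$ and $\square-p_2$.
If $r\ge2$, it is not generated by $p_1$, $E$ and $B$.
\end{thm}

\begin{proof}
Put $K=\frac12[\square,p_1]=\sum x_i^2\partial_i+(r-1)\theta p_1$ and
$B'=\frac12[B,\square]$. Direct differentiation gives
\begin{equation}\label{eq-K}
\begin{gathered}
{}[K,p_k]=kp_{k+1},\qquad [B,p_2]=4K+2(1+\alpha)p_1,\\
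[B,K]=3\square+2(1+\alpha)E+r(r-1)\theta\nu .
\end{gathered}
\end{equation}
Since $p_2=rR_{2\gamma_1,0}$ lies in $\cR$, so do $K$ and $\square$.
The operator $(\ad B)^3\square\in\cR$ has order at most $5$ and lowers
homogeneity in $y$ by $6$. A nonzero operator with these properties
cannot have a polynomial principal symbol. So $(\ad B)^3\square=0$ by
Proposition \ref{pr-span}. Together with \eqref{eq-K} this gives
\begin{align*}
e^{p_1}(\square-p_2)e^{-p_1}&=\square-2K,\\
e^{B/2}\,\square\,e^{-B/2}&=\square+B'+\tfrac14[B,B'],\\
e^{B/2}\,2K\,e^{-B/2}&=2K+[B,K]+\tfrac32B'+\tfrac12(1+\alpha)B
 +\tfrac14[B,B'].
\end{align*}
The map $D\mapsto(-2)^{-E}D(-2)^E$ multiplies $K$ by $-\frac12$ and
multiplies $B$ and $B'$ by $-2$. Therefore
$$C^{-1}(\square-p_2)C=K+B'+(1+\alpha)B
-2\square-2(1+\alpha)E-r(r-1)\theta\nu .$$
By \eqref{eq-box}, \eqref{eq-pieri} and \eqref{eq-Bpsi},
$$K\psi_\mm=\sum_js_jc^+_\mm(j)\psi_{\mm+\gamma_j},\qquad
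B'\psi_\mm=\sum_j(s_j-1)c^-_\mm(j)\psi_{\mm-\gamma_j}.$$
This proves \eqref{eq-fourth}.

For the generation we use the polarization argument of \cite{wa,beg}.
The algebra generated by the four operators contains
$p_2=-\frac12[E,\square-p_2]$. By \eqref{eq-K} it contains $K$ and all
$p_k$. So it contains
\begin{equation}\label{eq-P}
P_{k,j}=(\ad B)^jp_k,\qquad k\ge1,\quad 0\le j\le2k .
\end{equation}
This operator has order $j$, and its principal symbol is a nonzero
multiple of $\sum_iy_i^{2k-j}\eta_i^j$. These power sums generate
$\C[y,\eta]^W$. Indeed, a nonzero average of a monomial involving $n$
indices is a multiple of a product of $n$ power sums, modulo averages
of monomials involving fewer indices. By Proposition \ref{pr-span} and
induction on $N$, every element of $\cR$ of order at most $N$ is a
linear combination of products $P_{k_1,j_1}\cdots P_{k_n,j_n}$ with
$j_1+\dots+j_n\le N$.

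Finally, $p_1$, $E$ and $B$ preserve $\C[p_1]e^{-p_1}$. For $r\ge2$
multiplication by $p_2$ does not.
\end{proof}

\subsection{Symmetric Cones}
Let $\Omega$ be the symmetric cone of a simple Euclidean Jordan
algebra $V$ of rank $r$ and degree $d$, and let $\theta=d/2$. (For
$r=1$ the value of $\theta$ plays no role.) Let $L$ be the stabilizer
of the identity $e$ in the connected automorphism group of $\Omega$.
The Laguerre functions of \cite{fk,ado} are the $L$-invariant
functions given by \eqref{eq-ell} in terms of the eigenvalues.

Let $\mathfrak g=\mathfrak n^+\oplus\mathfrak h\oplus\mathfrak n^-$ be
the Lie algebra of the automorphism group of $\Omega+iV$, and let
$\nu$ be such that the representation $\lambda_\nu$ of \cite{ado} is
defined. By \cite[Theorem 3.4]{ado}, $\mathfrak g$ acts by
differential operators on $\Omega$, the subalgebra
$\mathfrak n^+_\C$ acts by multiplication by all linear functions, and
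the second order operator $B_\nu$ is the image of an $L$-fixed element
of $\mathfrak n^-_\C$.

The ordered eigenvalues are smooth functions where they are distinct.
So a differential operator $D$ on $\Omega$ has a \emph{radial part}:
extend a function from the chamber by $L$-invariance, apply $D$, and
restrict to the chamber in a fixed Jordan frame. Taking radial parts
does not raise the order, and it is multiplicative on $L$-invariant
operators. The next result shows that Theorem \ref{th-main} classifies
and counts the relations on $\Omega$ itself, if we identify operators
that agree on all Laguerre functions.

\begin{thm}\label{th-cone}
Every element of $\cR$ of order $N$ is the radial part of an operator
of order $N$ in $\lambda_\nu(U(\mathfrak g_\C)^L)$. If a differential
operator $D$ of order $N$ on $\Omega$ satisfies \eqref{eq-rec} for a
finite set $S$, then some operator of order at most $N$ in
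$\lambda_\nu(U(\mathfrak g_\C)^L)$ agrees with $D$ on all $\ell_\mm$.
\end{thm}

\begin{proof}
The radial part of $B_\nu$ is $B$, by the first relation in
\eqref{eq-ado}, Proposition \ref{pr-three}(1) and Lemma
\ref{le-poly}. Multiplication by $\tr(x^k)$ belongs to
$\lambda_\nu(U(\mathfrak n^+_\C)^L)$. So $(\ad B_\nu)^j\tr(x^k)$
belongs to $\lambda_\nu(U(\mathfrak g_\C)^L)$. It has order at most
$j$ and radial part $P_{k,j}$. The first assertion now follows from
the expansion in products of the operators \eqref{eq-P}.

For the second, apply the first to the radial part of $D$, which lies
in $\cR(S,N)$. We obtain an $L$-invariant operator $D'$ with the same
radial part. The functions $D\ell_\mm$ and $D'\ell_\mm$ are continuous
and $L$-invariant, and they agree on the chamber. Hence they are
equal.
\end{proof}

\section{Ladder Operators}\label{s5}
\noindent
A \emph{family} is a finite sum $G(s)=\sum_\beta s^\beta G_\beta$,
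where the $G_\beta$ are differential operators on a common open subset
of the chamber. Its order is the largest order of the $G_\beta$. We
write $G\ell_\mm$ for $G(s(\mm))\ell_\mm$. A statement holds for
\emph{deep} $\mm$ if it holds whenever $m_r$ and all $m_i-m_{i+1}$ are
sufficiently large. A polynomial that vanishes at $s(\mm)$ for deep
$\mm$ is zero. A \emph{ladder operator} for $\hh\in\Z^r$ is a family
$G$ such that
\begin{equation}\label{eq-ladder}
G\ell_\mm=c(s(\mm))\,\ell_{\mm+\hh}\qquad\text{for deep }\mm,
\end{equation}
where $c$ is a nonzero polynomial.

As in the construction of step operators in \cite{ns}, the choice
$u=s_j$ isolates one term in Theorem \ref{th-near}. The operators
$A^\pm(u)$ have order $2r$, and a correction lowers this by one.

\begin{prop}\label{pr-ladder}
The operators $G^\pm(u)=A^\pm(u)+rA(u)$ have order $2r-1$. For all
$\mm\in\Lambda$,
\begin{align*}
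G^+(s_j)\ell_\mm&=\prod_{k\ne j}(s_j-s_k+\theta)\,\ell_{\mm+\gamma_j},\\
G^-(s_j)\ell_\mm&=s_j(s_j+\alpha-1)\prod_{k\ne j}(s_j-s_k-\theta)\,
\ell_{\mm-\gamma_j}.
\end{align*}
\end{prop}

\begin{proof}
The formulas follow from Theorem \ref{th-near}, \eqref{eq-coef} and
\eqref{eq-Bpsi}. By \eqref{eq-AY} the multiples of $A_r$ cancel in
$G^\pm(u)$. What remains is $\pm(-1)^rY_{2r-1}$ plus terms of order at
most $2r-2$.
\end{proof}

For lower bounds we need a normal form. The monomials $\eta^\beta$
with $0\le\beta_i\le2i-1$ form a basis of $\C[\eta]$ over
$\C[\eta]^W$. This is Artin's basis in the variables $\eta_i^2$,
multiplied by the squarefree monomials. Let $\beta$ run through these
exponents and $f$ through a homogeneous basis of $\Gamma$ containing
$1$. The principal symbols of the operators $\partial_y^\beta\hat f$
then form a basis of $\C[\eta]$. So a family of order $N$ with
coefficients in $\C(y)$ has a unique expansion
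$$G=\sum_{\abs\beta+2\deg f\le N}g_{\beta,f}(y,s)\,
\partial_y^\beta\hat f,\qquad g_{\beta,f}\in\C(y)[s].$$
We put
$$G^\flat=\sum g_{\beta,f}(y,s)\,f(s)\,\partial_y^\beta .$$
Then $G^\flat\ell_\mm=G\ell_\mm$ by \eqref{eq-hat}. The order of
$G^\flat$ is at most $N$, and at most $\sum(2i-1)=r^2$. The map
$G\mapsto G^\flat$ is $\C[s]$-linear, and $(G\hat f)^\flat=fG^\flat$
for all $f\in\Gamma$.

Let $\F=\C(e_1,\dots,e_r)$. We call a family \emph{rational} if its
coefficients in the coordinates $e_1,\dots,e_r$ lie in $\F[s]$.

\begin{lem}\label{le-rat}
If $\hh$ has a ladder operator of order at most $N$, then it has a
rational one of order at most $N$.
\end{lem}

\begin{proof}
Fix $c$, the range of $\mm$ and a bound for the degree in $s$. After
division by $e^{-p_1}$, \eqref{eq-ladder} is a system of linear
equations over $\F$ for the finitely many coefficient functions of
$G$. If it had no solution in $\F$, a finite $\F$-linear combination
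of the equations would read $0=1$. This is impossible at a point of
the domain of $G$ where no denominator vanishes.
\end{proof}

\begin{lem}\label{le-flat}
Assume that $(\nu)_\mm\ne0$ for all $\mm$. If $G$ is rational and
$G\ell_\mm=0$ for deep $\mm$, then $G^\flat=0$.
\end{lem}

\begin{proof}
Let $\pi_1,\dots,\pi_{r!}$ be a basis of $\C[s]$ over $\Gamma$. Write
$G=\sum_{i,f}\pi_if\,G_{i,f}$ with $f\in\Gamma$ and $G_{i,f}$
independent of $s$, and put $G_i=\sum_fG_{i,f}\hat f$. Then
$G^\flat=\sum\pi_iG_i^\flat$, and
\begin{equation}\label{eq-pi}
\sum_i\pi_i(s(\mm))\,G_i\ell_\mm=0\qquad\text{for deep }\mm .
\end{equation}
We show that all $G_i$ vanish. After multiplying on the left by a
common denominator, we may assume that they have polynomial
coefficients in $e_1,\dots,e_r$. Then each $G_i\ell_\mm$ is an entire
function of $e_1,\dots,e_r$.

By \eqref{eq-ell}, each Taylor coefficient of $\ell_\mm/(\nu)_\mm$ at
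$e_1=\dots=e_r=0$ is a fixed finite linear combination of the numbers
$\binom\mm\nn$. It is therefore a symmetric polynomial in $s(\mm)$.
The same then holds for $G_i\ell_\mm/(\nu)_\mm$. Fix one Taylor
coefficient, and let $\phi_i\in\Gamma$ be the polynomial that gives it
for $G_i$. By \eqref{eq-pi} we have $\sum\pi_i\phi_i=0$, so all
$\phi_i$ are zero. Thus $G_i\ell_\mm=0$ for all $\mm$, and $G_i=0$ by
Lemma \ref{le-poly}.
\end{proof}

\begin{thm}\label{th-ladder}
Assume that $(\nu)_\mm\ne0$ for all $\mm\in\Lambda$.
\begin{enumerate}
\item The least order of a ladder operator for $\pm\gamma_j$ is
$2r-1$. It is attained by $G^\pm(s_j)$.
\item Every $\hh\in\Z^r$ has a ladder operator of order at most $r^2$,
and some $\hh$ has none of smaller order.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $G=G^\pm(s_j)$. By \eqref{eq-odd}, its principal symbol is a
nonzero multiple of $\sum_iy_i\eta_i\prod_{k\ne i}\eta_k^2$. The term
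with $i=1$ is $y_1$ times the basis monomial
$\eta_1\eta_2^2\cdots\eta_r^2$. The other terms are even in $\eta_1$,
so they do not contribute to this basis element. Hence $G^\flat$ has
order $2r-1$.

Let $G'$ be any ladder operator for the same shift. By Lemma
\ref{le-rat} we may take it to be rational. If $c$ and $c'$ are the
polynomials in \eqref{eq-ladder} for $G$ and $G'$, then $c'G-cG'$
annihilates $\ell_\mm$ for deep $\mm$. Lemma \ref{le-flat} gives
$c'G^\flat=c\,(G')^\flat$. So $G'$ has order at least $2r-1$.

(2) If $G$ and $G'$ are ladder operators for $\hh$ and $\hh'$ with
smooth coefficients, then $G'(s+\hh)G(s)$ is one for $\hh+\hh'$. By
Proposition \ref{pr-ladder}, every $\hh$ therefore has a rational
ladder operator $G$. Then $G^\flat$ is a ladder operator of order at
most $r^2$.

Let $\beta=(1,3,\dots,2r-1)$. By Lemma \ref{le-symb} there is
$R\in\cR$ with principal symbol $\Av(y^\beta\eta^\beta)$. Expand this
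symbol in our basis over $\C[\eta]^W$. The rearrangements of $\beta$
are distinct, so the coefficient of $\eta^\beta$ contains $y^\beta$
with the factor $1/r!$. Hence $R^\flat$ has order $r^2$.

By Theorem \ref{th-four}, $R$ is a polynomial in four operators whose
recursion coefficients are rational functions of $s$. So for deep
$\mm$ we have $R\ell_\mm=\sum_\hh c_\hh(s(\mm))\ell_{\mm+\hh}$, with
finitely many rational functions $c_\hh$. Suppose that every $\hh$ had
a ladder operator of order less than $r^2$. Choose these to be
rational, combine them and clear denominators. We obtain a nonzero
polynomial $c$ and a rational family $G$ of order less than $r^2$ such
that $cR-G$ annihilates $\ell_\mm$ for deep $\mm$. Lemma
\ref{le-flat} gives $cR^\flat=G^\flat$, a contradiction.
\end{proof}

\begin{rem}
For $r=1$ both bounds equal $1$, and Proposition \ref{pr-ladder}
reduces to the classical formulas
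$(x\partial_x-x+m+\nu)\ell_m=\ell_{m+1}$ and
$(m-x\partial_x-x)\ell_m=m(m+\nu-1)\ell_{m-1}$. For $r\ge2$, Theorem
\ref{th-ladder} shows that the sums in \eqref{eq-ado} cannot be
reduced to single terms by second order operators, even if these
depend polynomially on $\mm$.
\end{rem}

\end{document}
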